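\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\id}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}

\title{The Energy Cost of Projective Measurements\\ Diverges as an Iterated Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ideal projective measurement with a finite thermal pointer is known to cost infinite energy. We determine the exact rate of this divergence, optimising over all pointer Hamiltonians, interactions and readouts. To measure a $d$-level system with error $\eps\to0$ using $n\ge2$ thermal qudits, the least mean energy is $(1-1/d)[\ln^{(n)}(1/\eps)+1+\ln d]+o(1)$ in units of $k_BT$, where $\ln^{(n)}$ is the $n$-fold iterated logarithm. Non-interacting qudits and $n$ two-body gates attain it. We also obtain the expansion for general pointer dimension, which depends on the two leading digits of the dimension in base $d$. At a fixed budget of $\ln d+\delta$ with small $\delta$, the number of qudits required is $\log^*(1/\eps)+\Theta(\delta^{-1/2})$. If an exponential moment of the energy is bounded, it is instead proportional to $\ln\ln(1/\eps)$, with a coefficient that we find exactly. All results also hold for Landauer erasure.
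\end{abstract}

\section{Introduction}

An impossibility theorem becomes a practical guide once we know how closely the impossible can be approached. For projective measurements such a theorem was proved by Guryanova, Friis and Huber~\cite{GFH}. A thermal pointer has full rank, so no unitary can correlate it perfectly with the measured system. The error $\eps$ can be lowered by cooling the pointer or by enlarging it, and one of these resources has to diverge as $\eps\to0$.

How fast must it diverge? Reference~\cite{GFH} optimises the correlating unitary for a given pointer, and studies cooling with one particular fridge. In that model the energy grows as $\ln(1/\eps)$ at fixed size, and the number of qubits grows as $\ln(1/\eps)$ at fixed temperature. This leaves open which rates are imposed by thermodynamics and which by the choice of apparatus.

We answer this question by optimising over the whole apparatus. Every factor of $d$ in its dimension, where $d$ is the number of outcomes, applies one more logarithm to the cost. With $n$ qudits the minimal mean energy is asymptotic to $(1-1/d)k_BT\ln^{(n)}(1/\eps)$, and we determine it up to a vanishing remainder. At fixed energy the best error is therefore the inverse of a tower of exponentials whose height grows by one with each qudit.

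Earlier quantitative results concern other resources or other limits. Second-law bounds for measurement~\cite{SU,LE}, and the finite-size correction to Landauer's principle~\cite{RW}, remain finite as $\eps\to0$. Rank arguments decide which measurements are attainable~\cite{MM}, but give no rate. Known third-law bounds involve the width of the spectrum~\cite{RW,SM,Clivaz}, the worst-case work~\cite{MO}, a non-equilibrium resource state~\cite{WG}, or kinetic quantities~\cite{VS}. For erasure, the best unitary for a given reservoir was found in Ref.~\cite{MMO}. The closest works are the following three. Taranto et al.~\cite{Taranto23} showed that the mean energy of perfect cooling diverges at finite time and control complexity, and left the finite-resource trade-off open. Reference~\cite{Taranto25} optimised sequences of $n$ swaps for large $n$ at a fixed final temperature. Lipka-Bartosik and Perarnau-Llobet~\cite{LP} approached Landauer's bound to order $n^{-2}$ with $n$ interacting qubits, at an error that is an inverse power of $n$. To our knowledge, the optimal dependence of the mean energy on the error has not been determined before, for measurement or for erasure.

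\section{Non-ideal measurements}

We work in the model of Ref.~\cite{GFH} and express energies in units of $k_BT$. A system $S$ of dimension $d\ge2$ is measured in its energy eigenbasis $\ket0,\dots,\ket{d-1}$. The pointer $P$ has finite dimension $D$ and an arbitrary Hamiltonian $H_P$, and it starts in the state $\tau=e^{-H_P}/Z$. Every auxiliary system counts as part of $P$. This includes any fridge, and one fresh copy of a machine for each time it is rethermalised.

A \emph{procedure} consists of $H_P$, a unitary $U$ on $SP$, and orthogonal projectors $\Pi_0,\dots,\Pi_{d-1}$ on $P$ that sum to $\id$. It produces the state $\tilde\rho_{SP}=U(\rho_S\otimes\tau)U^\dagger$. It is \emph{unbiased} if $\tr[(\id\otimes\Pi_i)\tilde\rho_{SP}]=\langle i|\rho_S|i\rangle$ for all $i$ and all $\rho_S$, which requires $d$ to divide $D$~\cite{GFH}. For an unknown input, $\rho_S=\id/d$, its \emph{error} and \emph{cost} are
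\begin{equation}
1-\sum_i\tr\big[(\proj i\otimes\Pi_i)\,\tilde\rho_{SP}\big]
\qquad\text{and}\qquad
Q=\tr\big[H_P(\tilde\rho_P-\tau)\big].
\end{equation}
The error is one minus the correlation function that quantifies faithfulness in Ref.~\cite{GFH}. An unbiased procedure with error at most $\eps$ changes the populations of $S$ by at most $\eps$ in total variation. The total energy change of $SP$ is therefore $Q+O(\eps)$. We want to find
\begin{equation}
Q_{\min}(D,\eps)=\inf\{Q:\ \text{unbiased procedures of dimension $D$ and error at most }\eps\}.
\end{equation}

Our lower bounds do not use unbiasedness, and they allow some $\Pi_i$ to vanish. The choice $\Pi_0=\id$ describes erasure of $S$, with $Q$ the heat given to the reservoir. Conversely, in all our constructions the $\Pi_i$ are diagonal in the energy basis. Shifting $S$ by $-i$ conditioned on $\Pi_i$ then turns the measurement into an erasure with the same error and cost. Every theorem below thus holds for both tasks.

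\medskip
\noindent\textit{Example.} Let $P$ consist of non-interacting qudits $P_1,\dots,P_n$ with Hamiltonians $x_k(\id-\proj0)$, where $x_k\ge0$. The excited population of $P_k$ is $f_k=(d-1)/(d-1+e^{x_k})$. First cool $P_1$ by swapping it with $P_2,\dots,P_n$ in turn. Then apply $\ket i_S\ket j_{P_1}\mapsto\ket{i+j}_S\ket i_{P_1}$, with addition modulo $d$, and read out $P_1$. This \emph{cascade} is unbiased and has error $f_n$. It leaves $P_1$ with uniform populations, and $P_k$ in the initial state of $P_{k-1}$ for $k\ge2$. Hence
\begin{equation}\label{cascade}
Q=x_1\Big(1-\frac1d-f_1\Big)+\sum_{k=2}^n x_k(f_{k-1}-f_k)
\le\Big(1-\frac1d\Big)x_1+(d-1)\sum_{k=2}^n x_ke^{-x_{k-1}} .
\end{equation}
Sequences of swaps are a standard cooling method~\cite{RW,SSP,Taranto25}, and for $d=2$ the last gate appears in Ref.~\cite{GFH}. What matters here is the choice of gaps: by Eq.~\eqref{cascade}, each can be exponentially larger than the previous one at little cost. Three qubits with gaps $2.5$, $8$ and $1000$ give an error below $e^{-1000}$ at a cost below $2.3$.

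\section{Energy cost of measurements}

No apparatus does substantially better than the cascade. We write $\ln^{(n)}$ and $\exp^{(n)}$ for the $n$-fold iterates of $\ln$ and $\exp$.

\begin{theorem}\label{T1}
Let $d\ge2$, $n\ge1$ and $X=\ln^{(n)}(1/\eps)\ge0$. Every procedure with $D\le d^n$ and error at most $\eps$ satisfies
\begin{equation}\label{T1low}
Q\ge\Big(1-\frac1d\Big)X-\ln(1+X)-4 .
\end{equation}
There is a cascade of $n$ qudits with error at most $\eps$ and
\begin{equation}\label{T1up}
Q\le\Big(1-\frac1d\Big)(X+1+\ln d)+(X+3+2\ln d)\,e^{-X}.
\end{equation}
\end{theorem}

The bounds are non-asymptotic and depend on $n$ only through $X$. For instance, a single pointer qubit needs $Q>480$ to reach the error of the three-qubit example.

The idea behind the lower bound is as follows. A faithful measurement turns each pointer state into $d$ orthogonal records. If a population $t$ starts outside the $M$ lowest levels, at least about as much must end outside the $dM$ lowest levels. If the thermal population there is $t'$, the cost is roughly $t\ln(1/t')$ or more, so that $t'\gtrsim e^{-Q/t}$. After $n$ such steps the levels run out, and the remaining population is an error. Appendices~\ref{A2} and~\ref{A3} give the proof for arbitrary unitaries, including readouts that do not commute with $H_P$.

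\section{Minimal energy cost}

At fixed dimension the gap between Eqs.~\eqref{T1low} and~\eqref{T1up} can be closed, whether or not $D$ is a power of $d$.

\begin{theorem}\label{T2}
Let $D\ge d^2$ be a multiple of $d$, with base-$d$ expansion $D=a\,d^n+b\,d^{n-1}+\cdots$, where $1\le a<d$ and $0\le b<d$. Put $X=\ln^{(n)}(1/\eps)$. As $\eps\to0$, we have $Q_{\min}(D,\eps)=Q_*+o(1)$, where
\begin{equation}\label{Qstar}
Q_*=\Big(1-\frac ad\Big)(X+\ln d)+\frac{a-1}{d}\ln(aX)+\frac1d\ln\Big(1-\frac bd\Big)+1-\frac1d .
\end{equation}
In particular, for $n\ge2$,
\begin{equation}\label{main}
Q_{\min}(d^n,\eps)=\Big(1-\frac1d\Big)\Big(\ln^{(n)}\frac1\eps+1+\ln d\Big)+o(1).
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{A4}. The number of digits of $D$ fixes the number of logarithms, the first digit fixes the prefactor, and the second digit shifts the constant. The other digits play no role in the limit.

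Equation~\eqref{main} agrees with Eq.~\eqref{T1up}. For a fixed number of qudits, interactions within the pointer and many-body gates therefore save only a vanishing amount of energy as $\eps\to0$. This differs from the approach to Landauer's bound at large $n$, where interactions change the scaling~\cite{LP}.

\section{Minimal pointer size}

We now fix the energy and ask for the smallest pointer. Let $\log^*x$ be the least integer $j\ge0$ with $\exp^{(j)}(1)\ge x$. Let $\varphi(\eps)=h(\eps)+\eps\ln(d-1)$, where $h$ is the binary entropy in nats. The second law requires $Q\ge\ln d-\varphi(\eps)$ (Lemma~\ref{L2}), so we consider budgets above $\ln d$.

\begin{theorem}\label{T3}
Every procedure with $D\le d^n$ has error at least $1/\exp^{(n)}(8Q+8)$. Moreover, let $0<\delta\le1$ and $0<\eps\le1/2$ with $\varphi(\eps)\le\delta$. The least $n$ for which some unbiased procedure has $D\le d^n$, error at most $\eps$ and cost at most $\ln d+\delta$ satisfies
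\begin{equation}\label{size}
\log^*\frac1\eps+\frac1{12\sqrt\delta}-4\ \le\ n\ \le\ \log^*\frac1\eps+\frac6{\sqrt\delta}+1 .
\end{equation}
\end{theorem}

Thus $n=\log^*(1/\eps)+O(1)$ for every fixed budget above $\ln d$. The order $\delta^{-1/2}$ by itself is known for erasure~\cite{RW,LP}. The new content of Eq.~\eqref{size} is the dependence on $\eps$, and the fact that the two requirements add. The proof is in Appendix~\ref{A5}.

These very small errors rely on rare, large energy transfers. To see what happens when such events are penalised, let $q$ be the difference between the final and initial pointer energies in the two-point measurement scheme, so that $\langle q\rangle=Q$. Constraints on work fluctuations in erasure have been studied in other settings~\cite{MO,LMH}. Here they change the tower into a double exponential.

\begin{theorem}\label{T4}
Fix $\theta>0$ and $B>d^{\theta}$. As $\eps\to0$, the least $n$ for which some unbiased procedure has $D\le d^n$, error at most $\eps$ and $\langle e^{\theta q}\rangle\le B$ is
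\begin{equation}
n=\frac{\ln\ln(1/\eps)}{\ln(1+1/\theta)}+O(1).
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{A6}.

\section{Discussion}

We have determined the rate at which the cost of a projective measurement becomes infinite. The logarithmic growth found with the fridge of Ref.~\cite{GFH} is unavoidable for a single pointer qudit. Each further qudit allows one more logarithm, and no choice of Hamiltonian or interaction allows more. Since fresh copies of a machine count towards $D$, the results also apply to the coherent-control protocols of Ref.~\cite{Taranto23}. Erasure in $n\ge2$ steps with one $d$-level machine per step has the minimal heat~\eqref{main}: swapping $S$ with $P_1,\dots,P_n$ in turn has exactly the cost and error of the cascade.

The mean energy is thus a very weak obstacle to accurate measurement, while other resources remain demanding. The spectral width of $H_P$ must still be at least of order $\ln(1/\eps)$~\cite{RW}. As in Ref.~\cite{GFH}, we have not charged for building the Hamiltonian or for controlling the gates. Theorem~\ref{T4} quantifies one further restriction. It would be interesting to find the corresponding laws for noisy gates, and for pointers whose records must be redundant.

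\appendix
\section*{Appendix: Bounds and Optimal Procedures}
\setcounter{subsection}{0}
\setcounter{equation}{0}
\renewcommand{\thesubsection}{A.\Roman{subsection}}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection{Framework}\label{A1}

In all lower bounds we consider an arbitrary procedure, possibly biased, with input $\id/d$ and error at most $\eps$. Order the pointer levels as $0=E_1\le\dots\le E_D$ and put $p_j=e^{-E_j}/Z$, so that $1\le Z\le D$. By unitarity, the eigenvalues of $\tilde\rho_{SP}$ in non-increasing order are
\begin{equation}
\lambda_l=p_{\lceil l/d\rceil}/d,\qquad l=1,\dots,dD .
\end{equation}
Let $\Lambda_M$ project onto the $M$ lowest levels, with $\Lambda_M=\id$ for $M\ge D$. For integers $M\ge1$ define the tails
\begin{equation}
t(M)=1-\tr[\Lambda_M\tau],\qquad r(M)=1-\tr[\Lambda_M\tilde\rho_P],\qquad s(M)=\sum_{l>M}\lambda_l .
\end{equation}
They are non-increasing in $M$, and
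\begin{equation}\label{st}
s(dM)=t(M),\qquad s(1)\ge1-1/d\ge1/2 .
\end{equation}
We write $\Sigma=\tr[\tilde\rho_P(\ln\tilde\rho_P-\ln\tau)]\ge0$ for the relative entropy of the final and initial pointer states.

\subsection{Populations of High Energy Levels}\label{A2}

The first lemma is a version of the state-counting arguments of Refs.~\cite{MO,GFH} that tolerates errors and arbitrary readouts. Its first inequality is the maximal-correlation bound of Ref.~\cite{GFH}.

\begin{lemma}\label{L1}
We have $s(D)\le\eps$, and $r(M)\ge s(M)-2\sqrt{\eps\,s(M)}$ for all $M$. In particular $r(M)\ge s(M)-2\sqrt\eps$, and $r(M)\ge s(M)/2$ whenever $s(M)\ge16\eps$.
\end{lemma}

\begin{proof}
Write $\tilde\rho=\tilde\rho_{SP}$. If $0\le R\le\id$ and $\tr R=M$, Ky Fan's principle gives $\tr[R\tilde\rho]\le1-s(M)$. The projector $G=\sum_i\proj i\otimes\Pi_i$ has trace $D$ and satisfies $\tr[G\tilde\rho]\ge1-\eps$. Hence $s(D)\le\eps$.

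The second claim is trivial if $s(M)\le4\eps$. Assume $s(M)>4\eps$, which forces $M<D$. The operator $R=G(\id\otimes\Lambda_M)G$ lies between $0$ and $\id$, and $\tr R=\sum_i\tr[\Pi_i\Lambda_M]=M$. With the projector $A=\id\otimes(\id-\Lambda_M)$ we get
\[
\|AG\tilde\rho^{1/2}\|_2^2=\tr[G\tilde\rho]-\tr[R\tilde\rho]\ge s(M)-\eps .
\]
The triangle inequality for the Hilbert--Schmidt norm gives
\[
\sqrt{r(M)}=\|A\tilde\rho^{1/2}\|_2\ge\|AG\tilde\rho^{1/2}\|_2-\|(\id-G)\tilde\rho^{1/2}\|_2\ge\sqrt{s(M)-\eps}-\sqrt\eps .
\]
The right-hand side is positive, and squaring proves the claim.
\end{proof}

The second lemma collects consequences of the standard entropy balance~\cite{RW}.

\begin{lemma}\label{L2}
We have $\Sigma\le Q$. If $\eps\le1/2$, then $\Sigma\le Q-\ln d+\varphi(\eps)$. Furthermore, $|r(M)-t(M)|\le\sqrt{\Sigma/2}$ for all $M$, and
\begin{equation}\label{dp}
r(M)\ln\frac1{t(M)}\le\Sigma+\ln2\qquad(M<D).
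\end{equation}
\end{lemma}

\begin{proof}
Let $\mathsf S$ denote the von Neumann entropy. Since $H_P=-\ln\tau-\ln Z$ and $\mathsf S(\tilde\rho_{SP})=\ln d+\mathsf S(\tau)$,
\[
Q=\mathsf S(\tilde\rho_P)-\mathsf S(\tau)+\Sigma=\ln d-\mathsf S(S|P)+\Sigma .
\]
The conditional entropy $\mathsf S(S|P)$ of the final state is at most $\ln d$. It does not decrease when $P$ is measured with $\{\Pi_i\}$ and $S$ is dephased. The two classical outcomes differ with probability at most $\eps$, so Fano's inequality gives $\mathsf S(S|P)\le\varphi(\eps)$.

Next apply data processing to the test $\{\Lambda_M,\id-\Lambda_M\}$. With $r=r(M)$ and $t=t(M)$,
\[
\Sigma\ge r\ln\frac rt+(1-r)\ln\frac{1-r}{1-t}.
\]
The right-hand side is at least $r\ln(1/t)-h(r)$. By Pinsker's inequality it is also at least $2(r-t)^2$. For $M\ge D$ both $r$ and $t$ vanish.
\end{proof}

\begin{lemma}\label{L3}
Let $D\le d^n$. If $s(d^k)\ge1/u$ for some $0\le k\le n$ and $u\ge2$, then
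\[
1/\eps\le\exp^{(n-k)}\big(4u(\Sigma+1)\big).
\]
\end{lemma}

\begin{proof}
Put $\kappa=2(\Sigma+1)$, $v_k=u$ and $v_{j+1}=e^{\kappa v_j}$. Since $\kappa\ge2$ and $v_j\ge2$, we have $v_{j+1}\ge16v_j$.

Suppose that $\eps<1/v_n$. We show by induction that $s(d^j)\ge1/v_j$ for $k\le j\le n$. If this holds for some $j<n$, then $s(d^j)\ge16/v_n>16\eps$. Lemma~\ref{L1} gives $d^j<D$ and $r(d^j)\ge1/(2v_j)$. Equations~\eqref{st} and~\eqref{dp} then give
\[
\ln\frac1{s(d^{j+1})}=\ln\frac1{t(d^j)}\le2v_j(\Sigma+\ln2)\le\kappa v_j ,
\]
which completes the induction. But then $\eps\ge s(D)\ge s(d^n)\ge1/v_n$, a contradiction. Hence $1/\eps\le v_n$.

Finally, $2\kappa\le e^{\kappa v_j}$ implies $2\kappa v_{j+1}\le e^{2\kappa v_j}$. Therefore $v_n\le2\kappa v_n\le\exp^{(n-k)}(2\kappa u)$.
\end{proof}

\subsection{Bounds for an $n$-Qudit Pointer}\label{A3}

\begin{proof}[Proof of Theorem~\ref{T1}]
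\emph{Lower bound.} We may assume $Q\le X$. Since $\eps\le e^{-X}$, we have $2\sqrt\eps\,X\le4/e$. Put $\eta=1-1/d-2\sqrt\eps$. If $\eta\le0$, then $(1-1/d)X\le4/e$, and Eq.~\eqref{T1low} follows from $Q\ge0$.

If $\eta>0$, Lemma~\ref{L1} gives $r(1)\ge\eta$. By Eq.~\eqref{dp}, $s(d)=t(1)\ge1/u$ with $u=e^{(Q+\ln2)/\eta}\ge2$. Since $1/\eps=\exp^{(n-1)}(e^X)$, Lemma~\ref{L3} with $k=1$ yields $e^X\le4u(Q+1)\le4u(X+1)$. Taking logarithms and using $\eta<1$,
\[
Q\ge\eta X-\ln(4X+4)-\ln2\ge\Big(1-\frac1d\Big)X-\ln(1+X)-\frac4e-\ln8 .
\]
This proves Eq.~\eqref{T1low}, because $4/e+\ln8<4$.

\emph{Upper bound.} Define
\begin{equation}\label{y}
y_1=X,\qquad y_{k+1}=e^{y_k},\qquad\text{so that}\quad y_n=\ln(1/\eps).
\end{equation}
Take the cascade with $x_1=X+\ln d$ and $x_k=y_k+\ln y_k+\ln d$ for $k\ge2$. Its error is at most $(d-1)e^{-x_n}\le\eps$. In Eq.~\eqref{cascade}, the term $k=2$ equals $(1-1/d)[1+(X+\ln d)e^{-X}]$. For $k\ge3$ we have $y_k\ge e$, so
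\[
(d-1)x_ke^{-x_{k-1}}\le\frac{x_k}{y_k\,y_{k-1}}\le\frac{e+1+\ln d}{e\,y_{k-1}} .
\]
Since $y_{k+1}\ge e\,y_k$, these terms sum to at most $e^{-X}(e+1+\ln d)/(e-1)\le(3+\ln d)e^{-X}$. Adding the contributions gives Eq.~\eqref{T1up}.
\end{proof}

\subsection{Optimal Pointer of Fixed Dimension}\label{A4}

Our remaining constructions use a permutation of the kind introduced in Ref.~\cite{GFH}. Let $m=D/d$, and label the pointer levels $1,\dots,D$ in any order. For $0\le i,c<d$ and $1\le j\le m$, set
\begin{equation}\label{ladder}
U\ket i\ket{cm+j}=\ket{i+c}\,\ket{d(j-1)+i+1},\qquad
\Pi_i=\sum_{j=1}^m\proj{d(j-1)+i+1},
\end{equation}
with $i+c$ taken modulo $d$. Then $U^\dagger(\id\otimes\Pi_i)U=\proj i\otimes\id$, so the procedure is unbiased. Its error is the thermal population of the levels $j>m$. A level $j\le m$ is spread uniformly over its \emph{targets} $d(j-1)+1,\dots,dj$.

\begin{proof}[Proof of Theorem~\ref{T2}]
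We use the numbers $y_k$ of Eq.~\eqref{y} and the weights $w_j=e^{-E_j}$. For $1\le k\le n+1$ put $M_k=\lfloor D/d^{\,n+1-k}\rfloor$. Then
\[
M_1=a,\quad M_2=ad+b,\quad M_n=m,\quad M_{n+1}=D,\quad M_k=\lfloor M_{k+1}/d\rfloor .
\]
All $O$ and $o$ terms refer to $\eps\to0$ at fixed $d$ and $D$, and are uniform over the procedures considered.

\medskip
\noindent\emph{Step I: Construction.} Use Eq.~\eqref{ladder} with $E_1=0$ and
\[
E_j=\begin{cases}
\ln(aX), & 2\le j\le a,\\
X+\ln(d-b), & j=a+1,\\
X+\ln d, & a+2\le j\le d,\\
y_k+\ln y_k, & j>d\ \text{ and }\ M_k<j\le M_{k+1}.
\end{cases}
\]
The levels $j>m$ have total weight at most $D\eps/y_n$. For small $\eps$ the error is thus at most $\eps$, and these levels contribute $o(1)$ to the final energy. Let $\bar E_j$ be the mean energy of the targets of $j$. Dropping the non-negative initial energy gives $ZQ\le\sum_{j\le m}w_j\bar E_j+o(1)$. The terms are as follows.
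\begin{itemize}
\item For $j=1$, we have $w_1\bar E_1=Q_*-(1-1/d)$.
\item For $2\le j\le a$, all targets have energy $X+\ln X$, so $w_j\bar E_j\to1/a$.
\item For $j=a+1$, there are $b$ targets of energy $X+\ln X$ and $d-b$ of energy $e^X+X$. For $a+2\le j\le d$, all targets have energy $e^X+X$. In both cases $w_j\bar E_j\to1/d$.
\item For $j>d$ with $M_k<j\le M_{k+1}$ and $k<n$, all targets have index at most $M_{k+2}$. Hence $w_j\bar E_j\le(y_{k+1}+y_k)/(y_{k+1}y_k)\to0$.
\end{itemize}
Moreover, $Z\ge1+(a-1)/(aX)$ and $\bar E_1=(1-a/d)X+O(\ln X)$. Dividing by $Z$ gives
\[
Q\le\bar E_1+\frac{a-1}a+\frac{d-a}d-\frac{a-1}a\Big(1-\frac ad\Big)+o(1)=Q_*+o(1).
\]

\medskip
\noindent\emph{Step II: Constraints on the spectrum.} Now take any procedure with error at most $\eps$, with levels ordered as in Appendix~\ref{A1}. We may assume $Q\le Q_*$, and $Q_*\le X$ for small $\eps$. The initial energy is at most $\sum_jE_je^{-E_j}\le D$, so
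\begin{equation}\label{markov}
r(M)\,E_{M+1}\le\tr[H_P\tilde\rho_P]\le X+D\qquad(M<D).
\end{equation}
For $1\le k\le n$ we also have
\begin{equation}\label{parent}
s(M_{k+1})\ge\lambda_{M_{k+1}+1}=\frac{p_{M_k+1}}d\ge\frac{e^{-E_{M_k+1}}}{dD}.
\end{equation}
We claim that
\begin{equation}\label{spec}
E_{M_k+1}\ge(1-o(1))\,y_k\qquad(1\le k\le n).
\end{equation}
For $k=n$ this follows from Eq.~\eqref{parent} and $s(D)\le\eps$. Suppose it holds for $k+1\le n$. Since $\sqrt\eps\le1/y_n\le1/y_{k+1}$, Lemma~\ref{L1} and Eq.~\eqref{markov} give $s(M_{k+1})=O(X/y_{k+1})$. Equation~\eqref{parent} then gives $E_{M_k+1}\ge y_k-\ln X-O(1)$, which proves the claim for $k$.

In addition, $r(d-1)\ge\lambda_d-2\sqrt\eps\ge1/(dD)-o(1)$. Thus $E_d=O(X)$ by Eq.~\eqref{markov}.

\medskip
\noindent\emph{Step III: The final energy.} Let $\hat E_l=\min(E_l,y_2)$. For small $\eps$, Step II gives $\hat E_l=E_l$ when $l\le d$. Summation by parts and Lemma~\ref{L1} yield
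\begin{align*}
\tr[H_P\tilde\rho_P]&\ge\sum_{M=1}^{D-1}r(M)(\hat E_{M+1}-\hat E_M)\\
&\ge\sum_{M=1}^{D-1}s(M)(\hat E_{M+1}-\hat E_M)-2\sqrt\eps\,y_2
\ \ge\ \sum_{l=1}^{d^2}\lambda_l\hat E_l-o(1).
\end{align*}
The last step uses $D\ge d^2$ and $y_2\le\ln(1/\eps)$. Split the last sum into the blocks $d(j-1)<l\le dj$, on which $\lambda_l=w_j/(dZ)$. For the blocks $j\ge2$, apply Eq.~\eqref{spec} with $k=1$ and $k=2$. Subtracting the initial energy, we obtain
\begin{equation}\label{ZQ}
ZQ\ge\sum_{j=2}^d\Big[\frac{E_j}d+(1-o(1))\,c_jw_j\Big]-\sum_{j=2}^Dw_jE_j-o(1),
\end{equation}
where $c_j=X$ for $2\le j\le a$, $c_{a+1}=(1-b/d)e^X$, and $c_j=e^X$ for $a+2\le j\le d$.

For $j>a$, Eq.~\eqref{spec} shows that $w_jE_j$ and $w_jX$ are $o(1)$. Hence
\[
ZQ_*=Q_*+Q_*\sum_{j=2}^aw_j+o(1).
\]
For $2\le j\le a$, distinguishing $E_j\le\sqrt X$ from $E_j>\sqrt X$ gives $w_jE_j\le\sqrt X\,w_j+o(1)$. Since $X-\sqrt X-Q_*=(1-o(1))\,aX/d$, subtracting $ZQ_*$ from Eq.~\eqref{ZQ} gives
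\[
Z(Q-Q_*)\ge\sum_{j=2}^d\Big[\frac{E_j}d+(1-o(1))\,c_j'\,e^{-E_j}\Big]-Q_*-o(1),
\]
with $c'_j=aX/d$ for $j\le a$ and $c'_j=c_j$ otherwise. For $c>0$, the minimum of $E/d+ce^{-E}$ over real $E$ is $[1+\ln(dc)]/d$. The sum is therefore at least
\[
\frac1d\Big[(d-1)+(a-1)\ln(aX)+X+\ln(d-b)+(d-a-1)(X+\ln d)\Big]-o(1)=Q_*-o(1).
\]
As $Z\ge1$, it follows that $Q\ge Q_*-o(1)$.
\end{proof}

\subsection{Smallest Pointer at Fixed Energy}\label{A5}

For the upper bounds we use exponentially growing degeneracies, as in Ref.~\cite{LP}, with different populations. Let $D=d^n$. Shell $0$ consists of level $1$, and shell $k\ge1$ consists of the levels $d^{k-1}<j\le d^k$. Choose positive weights $\nu_0,\dots,\nu_n$ such that $\nu_0=\nu_1$ and $\nu_n$ is smallest, and put $\mathcal N=\sum_k\nu_k$. Let $\tau$ spread the probability $\nu_k/\mathcal N$ uniformly over shell $k$, and set $H_P=-\ln\tau$.

The procedure~\eqref{ladder} then has error $\nu_n/\mathcal N$. For $1\le k<n$ it maps shell $k$ into shell $k+1$, which is $d$ times larger. It maps shell $0$ into shells $0$ and $1$, whose energies differ by $\ln(d-1)$. Shell $n$ has the highest energy. The energy gain $q$ of a pointer that starts in shell $k$ therefore obeys
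\begin{equation}\label{shell}
q\le\ln d+\ln\frac{\nu_k}{\nu_{k+1}}\quad(k<n),\qquad q\le0\quad(k=n).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T3}]
The first statement is Lemma~\ref{L3} with $k=0$ and $u=2$, together with $\Sigma\le Q$.

\emph{Lower bound.} We have $\eps\le\varphi(\eps)\le\delta$, and $\Sigma\le2\delta$ by Lemma~\ref{L2}. Lemmas~\ref{L1} and~\ref{L2} give
\[
s(d^{j+1})=t(d^j)\ge r(d^j)-\sqrt\delta\ge s(d^j)-3\sqrt\delta .
\]
Starting from $s(1)\ge1/2$, we find $s(d^k)\ge1/4$ for $k=\lfloor1/(12\sqrt\delta)\rfloor$. If $k>n$, then $\eps\ge s(D)\ge1/4$, whereas $k\ge1$ implies $\eps\le\delta\le1/144$. Hence $k\le n$. Lemma~\ref{L3} with $u=4$ and $\Sigma\le2$ gives
\[
1/\eps\le\exp^{(n-k)}(48)\le\exp^{(n-k+3)}(1).
\]
Thus $n\ge\log^*(1/\eps)+k-3$, which implies the lower bound in Eq.~\eqref{size}.

\emph{Upper bound.} Put $K=\lceil3/\sqrt\delta\rceil$, $J=\log^*(1/\eps)$ and $T_j=\exp^{(j)}(1)$. Take $n=2K-1+J$, which satisfies the upper bound in Eq.~\eqref{size}. Choose $\nu_0=1$ and
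\[
\nu_k=\min(k,2K-k)^2\quad(1\le k\le2K-1),\qquad \nu_{2K-1+j}=T_j^{-2}\quad(0\le j\le J).
\]
Then $\mathcal N\ge2K^3/3$, and the error is at most $T_J^{-2}\le\eps$. By Eq.~\eqref{shell},
\[
Q\le\ln d+\frac1{\mathcal N}\sum_{k<n}\nu_k\ln\frac{\nu_k}{\nu_{k+1}} .
\]
For $1\le k<K$, the rising step from $k^2$ to $(k+1)^2$ and the reverse falling step together contribute $2(2k+1)\ln(1+1/k)\le6$ to the sum. The last $J$ steps contribute at most $\sum_j2/T_j<4$, because $T_j\ge e^j$. The sum is thus at most $6K$, and $Q\le\ln d+9/K^2\le\ln d+\delta$.
\end{proof}

\subsection{Bounded Exponential Moments}\label{A6}

The random variable $q$ takes the value $E_l-E_j$ with probability $p_jW_{lj}$, where
\[
W_{lj}=\tfrac1d\tr\big[(\id\otimes\proj l)\,U(\id\otimes\proj j)U^\dagger\big]
\]
is a doubly stochastic matrix.

\begin{proof}[Proof of Theorem~\ref{T4}]
Put $\gamma=1+1/\theta$.

\emph{Lower bound.} Let $\chi$ be the indicator of the event $l>M$. Then $\langle\chi\rangle=r(M)$, and double stochasticity gives $\langle\chi e^{-q}\rangle=t(M)$. By H\"older's inequality,
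\[
r(M)\le\langle e^{\theta q}\rangle^{1/(1+\theta)}\,\langle\chi e^{-q}\rangle^{\theta/(1+\theta)},
\qquad\text{so}\qquad s(dM)=t(M)\ge B^{-1/\theta}\,r(M)^\gamma .
\]
Define $c=\gamma\ln2+\theta^{-1}\ln B$, $\ell_0=\ln2$ and $\ell_{k+1}=\gamma\ell_k+c$. This sequence is increasing, and $\ell_k+\theta c=\gamma^k(\ln2+\theta c)$.

Suppose that $16\eps\le e^{-\ell_n}$. If $s(d^k)\ge e^{-\ell_k}$ for some $k<n$, Lemma~\ref{L1} gives $r(d^k)\ge e^{-\ell_k}/2$, and hence $s(d^{k+1})\ge e^{-\ell_{k+1}}$. Starting from $s(1)\ge1/2$, we reach $\eps\ge s(d^n)\ge16\eps$, a contradiction. Therefore $\ln[1/(16\eps)]<\gamma^n(\ln2+\theta c)$, which gives $n\ge\ln\ln(1/\eps)/\ln\gamma-O(1)$.

\emph{Upper bound.} Use the shells of Appendix~\ref{A5} with $n=K+J$ and $K\ge1$. Choose $\nu_k=1$ for $k\le K$, and $\nu_{K+j}=\exp(1-j-\gamma^j)$ for $0\le j\le J$. Then
\[
\nu_{K+j}\,(\nu_{K+j}/\nu_{K+j+1})^\theta=e^{1+\theta-j}.
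\]
Since $\mathcal N\ge K+1$, Eq.~\eqref{shell} gives
\[
\langle e^{\theta q}\rangle\le d^\theta\,\frac{K+1+2e^{1+\theta}}{K+1}.
\]
This is at most $B$ for a sufficiently large $K$ that depends only on $d$, $\theta$ and $B$. The error is at most $\exp(1-\gamma^J)$, which is at most $\eps$ for $J=\lceil\ln(1+\ln(1/\eps))/\ln\gamma\rceil$. Hence $n\le\ln\ln(1/\eps)/\ln\gamma+O(1)$.
\end{proof}

\end{document}
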